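\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title{Minimax Rates for Knowledge Transfer in Large-dimensional\\ Factor Models with Weak Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
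\maketitle

\begin{abstract}
A short panel with weak factors is often accompanied by auxiliary panels whose loading spaces nearly contain its weak loading space. The TransPCA method of He, Liu, Sun and Wang (2025) exploits this. Its guarantee requires the target to be long enough for PCA to succeed alone, and it requires the non-transferable loading directions to be well spread. This article removes both requirements and determines the minimax rates for the weak loading space and the weak factors, with no logarithmic gaps. The rates cover every factor strength, similarity level and degree of diversity among the auxiliary panels. The number of panels may grow, and no scaling relation links the dimension to the sample sizes. The errors have unknown covariance and may be serially dependent, but they are independent of the factors and across panels. One procedure attains the rates without knowing the similarity or the diversity. We also sharpen the bound for TransPCA itself under its original assumptions.
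\end{abstract}

\section{Introduction}

Approximate factor models summarize $N$ time series by a few common ones (Bai and Ng, 2002; Bai, 2003). A factor is weak when the squared norm of its loading vector has order $N^\alpha$ with $\alpha<1$. Principal component analysis (PCA) recovers such factors slowly, and only from a sufficiently long panel (Bai and Ng, 2023). It is therefore natural to borrow information from related panels.

\subsection{Closely Related Work}

Duan, Pelger and Xiong (2024) combine the covariance matrices of a target and an auxiliary panel. Li et al.\ (2024) average estimated projection matrices. He et al.\ (2025) develop the latter idea into TransPCA, for a target of length $T_0$ with weak factors of strengths $\alpha_1\ge\dots\ge\alpha_s$. Their $K$ source panels have lengths $T_k$ and contain the weak loading space up to an error $\varepsilon$. Put $T=\sum_{k\ge1}T_k$, $T_+=T_0+T$ and
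\begin{equation}\label{delta}
\delta=\frac{T_0}{T_+}\Big(\frac{N}{\sqrt{T_0}N^{\alpha_s}}+\frac1{N^{\alpha_s}}\Big)+\sum_{k=1}^K\Big(\frac{\sqrt{T_k}}{T_+}+\frac{T_k}{T_+N}\Big)+\frac{T}{T_+}\varepsilon .
\end{equation}
Their main theorem bounds the normalized errors of the weak loadings and the weak factors by
\begin{equation}\label{old}
O_p\big(N^{(\alpha_1-1)/2}\delta\big)\qquad\text{and}\qquad O_p\big(N^{(1-\alpha_s)/2}\delta+N^{-\alpha_s/2}\big).
\end{equation}
It assumes $T_0\gg N^{2-2\alpha_s}$ and the identification condition \eqref{ident} below. No lower bound is given.

Minimax results are available in two neighboring settings. In the first, whole subspaces are close to one another. Ma, Gao, Ma and Duan (2026) treat transfer between matrices of equal rank with i.i.d.\ noise, and Liu and Weng (2026) treat multi-task PCA. Neither setting involves separating transferable directions from private ones.

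In the second, several matrices with i.i.d.\ Gaussian noise share a subspace exactly, and their private subspaces are misaligned by an amount $\theta$ (Shi and Kontar, 2024). Yang and Ma (2025) analyze projector averaging in this model. Their bound has a second-order term that does not vanish as $K$ grows, and they ask whether it is fundamental. Li and Lyu (2025) refine and reweight the method. Song, Yang and Ma (2026) correct the bias and find the minimax rate for two matrices, including a term of order $1/\theta$. In these analyses the signal space of each matrix can be estimated from that matrix alone, which may be false for a weak target. Gu, Lyu and Wang (2026) study a different form of transfer, in which the factors are similar and the loadings are unrestricted.

This leaves the following question: \textbf{\textit{how accurately can weak loadings and factors be estimated with the help of auxiliary panels, and which conditions are really needed?}}

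\subsection{Contributions}

First, we show that the minimax rate for the weak loading space is
\[
1\wedge\big\{(a_0\wedge a_1)+(b_0\wedge b_1)\big\},
\]
with the four terms given in \eqref{rates}. One must locate the space in $\R^N$, and then separate it from finitely many competing directions. The target does these two jobs at costs $a_0$ and $b_0$, and the sources do them at costs $a_1$ and $b_1$. In particular, neither the length condition nor the identification condition of TransPCA is needed for consistency.

Second, we find the minimax rate for the weak factors. The whole factor space can be estimated at rate $N^{-\alpha_s/2}$ once $\varepsilon$ is below a constant. By contrast, the factor bound in \eqref{old} tends to zero only if $\varepsilon=o(N^{(\alpha_s-1)/2})$ when $T\gtrsim T_0$.

Third, for strong sources of bounded rank, the term $b_1$ extends the two-matrix rate of Song et al.\ (2026) to any $K$, to approximate sharing and to unknown error covariance. Fourth, we improve \eqref{old} for TransPCA itself, under its own assumptions.

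Several ingredients are borrowed. Projecting a panel on an independent low-dimensional space follows Fan and Liao (2022). Song et al.\ (2026) intersect two subspaces through a debiased Gram matrix; we debias by multiplying estimates from separate time blocks instead. The last construction in Lemma \ref{lem:low} is a $K$-source Gaussian version of their hidden-direction construction. The selection rule is that of Lepskii (1991).

\subsection{Organization and Notational Remarks}

Section \ref{sec:model} gives the model and the procedure, Section \ref{sec:theory} states the results, and Section \ref{sec:conc} concludes. All proofs are in the appendices.

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms. The symbols $\sigma_j$ and $\lambda_j$ denote the $j$-th largest singular value and eigenvalue, and $\lambda_j^\uparrow$ the $j$-th smallest eigenvalue. For a matrix $A$, $A^+$ is its pseudoinverse, $A_J$ consists of its rows in $J$, $P_A$ projects on its column space, and $P_A^\perp=I-P_A$. For matrices of equal rank, $d(A,B)=\|P_A-P_B\|=\|P_A^\perp P_B\|$. An estimator with deficient rank is completed arbitrarily. The constants $c$, $C$ and those hidden in $\lesssim$ depend only on the quantities $M,r,\gamma$ introduced below.

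\section{Model Setup and Methodology}\label{sec:model}

\subsection{Model setup}

We observe panels
\[
X^{(k)}=F^{(k)}\Lambda^{(k)\top}+E^{(k)}\in\R^{T_k\times N},\qquad k=0,1,\dots,K,
\]
with $r_k$ factors, where $s\le r_k\le r$ and $r\ge s+1$. The ranks are known. We drop the superscript for the target $k=0$ and write
\[
X=F_s\Lambda_s^\top+F_w\Lambda_w^\top+E,\qquad \Lambda_s^\top\Lambda_w=0 .
\]
There are $r_0-s$ strong factors $F_s$ and $s$ weak factors $F_w$. Let $S$ and $U$ be orthonormal bases for the column spaces of $\Lambda_s$ and $\Lambda_w$. Put
\[
\mu=N^{\alpha_s},\quad\bar\mu=N^{\alpha_1},\quad \pi_k=T_k/T,\quad P_k=P_{\Lambda^{(k)}},\quad\bar P=\sum_{k=1}^K\pi_kP_k .
\]
The similarity $\varepsilon\in[0,1]$ and the diversity $\theta\in[0,1]$ of the sources are numbers such that
\begin{equation}\label{sim}
\|U^\top(I-\bar P)U\|\le\varepsilon^2,\qquad\lambda_{s+1}(\bar P)\le1-\theta .
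\end{equation}
The value $\theta=0$ imposes no restriction. For comparison, He et al.\ (2025) split each $P_k$ into projectors $P_k^{\rm t}+P_k^{\rm c}$ and assume, for a constant $\kappa>0$, that
\begin{equation}\label{ident}
\max_k\|P_k^{\rm t}-P_U\|_F\le\varepsilon,\qquad\Big\|T_0P_S+\sum_{k\ge1}T_kP_k^{\rm c}\Big\|\le(1-\kappa)T_+ .
\end{equation}

A last parameter $\rho\in[T_0^{-1/2},1]$ bounds the sample correlation between strong and weak factors. Uncorrelated factors correspond to $\rho=T_0^{-1/2}$ and unrestricted ones to $\rho=1$. We set $\rho=0$ if $r_0=s$. The four basic rates are
\begin{equation}\label{rates}
\begin{aligned}
a_0&=\sqrt{\frac N{T_0\mu}}+\frac1\mu, & a_1&=\varepsilon+\frac1{\sqrt T},\\
b_0&=\frac1{\sqrt{T_0\mu}}+\frac1\mu+\rho\sqrt{\frac{\bar\mu}N},\qquad & b_1&=\frac{\varepsilon+N^{-1}+(NT)^{-1/2}}{\sqrt\theta}+\frac{\sqrt K}{\theta T\sqrt N},
\end{aligned}
\end{equation}
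with $b_1=\infty$ when $\theta=0$.

\subsection{The cross-fitted transfer procedure}

Cut the time axis of each panel into five consecutive blocks $I_1,\dots,I_5$ whose lengths differ by at most one. We build four estimators $\hat U_{ij}$, with errors of order $a_i+b_j$, and then select one.

\medskip\noindent\textbf{The First Step (sources).} Let $A_k$ hold the leading $r_k$ right singular vectors of $X^{(k)}_{I_1}$. For $j\in\{3,5\}$, re-estimate the loadings by the regression
\[
\hat L_{kj}^\top=\big(X^{(k)}_{I_j}A_k\big)^+X^{(k)}_{I_j}.
\]
Put $\hat\cD_j=\diag(\hat L_{1j},\dots,\hat L_{Kj})$, $A=(\sqrt{\pi_1}A_1,\dots,\sqrt{\pi_K}A_K)$ and $\cE=(\sqrt{\pi_1}I_N,\dots,\sqrt{\pi_K}I_N)^\top$. Define
\[
(B,\hat\Phi_j)=\begin{cases}(I,\ \cE^\top\hat\cD_j),&K\le N,\\ (A^\top,\ I_N),&K>N,\end{cases}\qquad
\hat\cR_j=\hat\cD_jB-\cE\hat\Phi_j,\qquad
\hat\Gamma=\tfrac12\big(\hat\cR_3^\top\hat\cR_5+\hat\cR_5^\top\hat\cR_3\big).
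\]
The $k$-th block of $\hat\cR_jx$ compares a vector in the $k$-th estimated loading space with a common center $\hat\Phi_jx$. The two cases keep the size $p$ of $\hat\Gamma$ at most $r(K\wedge N)$. Let $\hat C_m$ hold the eigenvectors of $\hat\Gamma$ for its $m\wedge p$ smallest eigenvalues, and set
\[
\hat U_{11}=\hat\Phi_3\hat C_s,\qquad\hat V=\hat\Phi_3\hat C_{2r}.
\]

\noindent\textbf{The Second Step (target).} Take $J\subset\{1,\dots,T_0\}$ and a matrix $W$ with orthonormal columns. Let $\hat G(J,W)$ hold the leading $r_0$ left singular vectors of $X_JW$. Let $\hat U(J,W)$ be $W$ times its right singular vectors numbered $r_0-s+1,\dots,r_0$.

For $j\in\{1,5\}$, let $\hat S_j$ hold the leading $r_0-s$ right singular vectors of $X_{I_j}$, and let $W_j$ be an orthonormal basis for the span of $(\hat S_j,\hat V)$. Put $J_1=I_3\cup I_4\cup I_5$ and $J_5=I_1\cup I_2\cup I_3$. With $\hat Q$ the leading $r_0$ right singular vectors of $X$, set
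\[
\hat U_{00}=\hat U(\{1,\dots,T_0\},I_N),\qquad\hat U_{10}=\hat U(J_1,W_1),\qquad\hat U_{01}=P_{\hat Q}\hat U_{11}.
\]

For the factors, put $\hat G_j=\hat G(J_j,W_j)$ and align these matrices on their overlap by $\hat O=(\hat G_1)_{I_3}^+(\hat G_5)_{I_3}$. Let $\hat G$ have the rows of $\hat G_5$ on $J_5$ and the rows of $\hat G_1\hat O$ on $I_4\cup I_5$. Let $\hat G_s$ hold the leading $r_0-s$ left singular vectors of $X$, and let $\tilde F_w$ hold the leading $s$ eigenvectors of $P_{\hat G}-P_{\hat G_s}$.

\medskip\noindent\textbf{The Third Step (selection).} Let $\Sel(Y,Y';t)$ equal $Y$ if $d(Y,Y')\le t$, and $Y'$ otherwise. For a constant $h$, put $\tilde U=\Sel(\hat U_{11},\hat U_{10};hb_0)$ if $T^{-1/2}\le a_0$, and $\tilde U=\hat U_{01}$ otherwise. The final estimators are
\[
\hat U=\Sel\big(\tilde U,\hat U_{00};h(a_0+b_0)\big),\qquad\hat F_w=\Sel\big(X\hat U_{11},\tilde F_w;h(\rho+\mu^{-1/2})\big).
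\]
The procedure uses $\alpha_1$, $\alpha_s$ and $\rho$. It does not use $\varepsilon$ or $\theta$.

\section{Theoretical Results}\label{sec:theory}

Fix $M\ge1$ and $\gamma\in(0,1/10]$.

\begin{assumption}[Loadings]\label{as1}
The squared singular values of $\Lambda_s$ and of $\Lambda^{(k)}$, $k\ge1$, lie in $[N/M,MN]$. For $j\le s$, $\sigma_j^2(\Lambda_w)\in[N^{\alpha_j}/M,MN^{\alpha_j}]$. Condition \eqref{sim} holds.
\end{assumption}

\begin{assumption}[Errors]\label{as2}
The matrices $E^{(k)}$ are centered, mutually independent, and independent of all the factors. They satisfy $\Cov(\operatorname{vec}E^{(k)})\preceq MI$. Each row $e$ satisfies $\Ex(v^\top e)^4\le M^2$ for all unit vectors $v$. In each panel, the errors before any block $I_j$ are independent of the errors after it.
\end{assumption}

\begin{assumption}[Factors and noise level]\label{as3}
The following event $\cG$ has probability at least $1-\gamma$. For all $k\ge0$ and $j\le5$, the eigenvalues of $F^{(k)\top}_{I_j}F^{(k)}_{I_j}/T_k$ lie in $[1/M,M]$, and
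\[
\|E^{(k)}\|^2\le M(N+T_k),\qquad\|(F_s)_{I_j}^\top(F_w)_{I_j}\|\le M\rho T_0 .
\]
\end{assumption}

\begin{assumption}[Sizes]\label{as4}
The numbers $\mu$, $N/\bar\mu$ and $T_0,\dots,T_K$ are at least a large constant $C_0=C_0(M,r,\gamma)$.
\end{assumption}

Assumptions \ref{as1} and \ref{as3} are finite-sample forms of the usual conditions, with the factor conditions imposed on each block. The entries of the loadings need not be bounded. Assumption \ref{as2} allows unknown cross-sectional correlation, heteroskedasticity, and serial dependence of range up to $\lfloor T_k/5\rfloor$. Its independence requirements go beyond those of He et al.\ (2025); Proposition \ref{prop} dispenses with them. For fixed strengths in $(0,1)$, Assumption \ref{as4} holds as soon as $N$ and the $T_k$ are large, whatever their relative sizes. Define
\[
\psi=1\wedge\big\{(a_0\wedge a_1)+(b_0\wedge b_1)\big\},\qquad\varphi=\mu^{-1/2}+\min\big\{\rho,\ \sqrt{N/\mu}\;b_1\big\}.
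\]

\begin{theorem}[Upper bounds]\label{th1}
There are positive constants $h,C,\varepsilon_0$, depending only on $M,r,\gamma$, such that under Assumptions \ref{as1}--\ref{as4} the following hold with probability at least $1-2\gamma$, for any $K\ge1$.
\begin{enumerate}
\item[(i)] $d(\hat U,U)\le C\psi$.
\item[(ii)] If $\varepsilon\le\varepsilon_0$, then $d(\hat G,F)\le C\mu^{-1/2}$ and $d(\hat F_w,F_w)\le C\varphi$.
\end{enumerate}
\end{theorem}

To compare with \eqref{old}, take $\hat U$ orthonormal and $\hat\Lambda_w=\hat U\diag(N^{\alpha_j/2})$. Then $\min_HN^{-1/2}\|\hat\Lambda_w-\Lambda_wH\|\le N^{(\alpha_1-1)/2}d(\hat U,U)$, so $\psi$ plays the role of $\delta$. Likewise, if $\hat F_w^\top\hat F_w=T_0I$, then $\min_HT_0^{-1/2}\|\hat F_w-F_wH\|=d(\hat F_w,F_w)$.

\begin{theorem}[Lower bounds]\label{th2}
Let $M\ge M_0(r,\gamma)$ be large. Suppose that Assumption \ref{as4} holds and that $N\wedge\min_{k\ge1}T_k\ge C_0\log(2K)$. If $0<\theta\le1/300$, suppose also that $\max_k\pi_k\le2/3$. Then
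\[
\inf_{\check U}\sup\mathbb P\{d(\check U,U)\ge c\psi\}\ge\tfrac14,\qquad\inf_{\check F_w}\sup\mathbb P\{d(\check F_w,F_w)\ge c\varphi\}\ge\tfrac14,
\]
and the same holds for $F$ with the rate $\mu^{-1/2}$. The infima run over all estimators, which may know $\varepsilon,\theta,\rho$ and the ranks. The suprema run over all models satisfying Assumptions \ref{as1}--\ref{as3} with source ranks $r_k\in\{s,s+1\}$.
\end{theorem}

Since $2\gamma<1/4$, the two theorems determine the minimax rates up to constants. The models used for the lower bounds have Gaussian errors that are independent over time. They satisfy $\|P_k^\perp U\|\le\varepsilon$ for every $k$, and not only on average. We next specialize to the setting of TransPCA with a target that is short relative to the sources.

\begin{corollary}\label{cor}
Suppose that \eqref{ident} holds, $T_0\le\kappa T_+/2$ and $\varepsilon^2\le\kappa/4$. Then \eqref{sim} holds with $\theta=\kappa/4$, and
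\[
\psi\lesssim_\kappa\min\big\{a_0+b_0,\ \varepsilon+T^{-1/2}+N^{-1}\big\},\qquad\varphi\lesssim_\kappa N^{-\alpha_s/2}+\min\big\{\rho,\ \varepsilon N^{(1-\alpha_s)/2}\big\}.
\]
\end{corollary}

\begin{remark}
Corollary \ref{cor} removes the target terms from \eqref{delta} and replaces $\sum_k\sqrt{T_k}/T_+$ by $T^{-1/2}$. In the factor rate, the sampling error of the sources disappears. For example, take $\alpha_1=\alpha_s=3/4$, $T_0=N$, $T=N^{9/8}$, $K=2$ and $\varepsilon=0$. Then $\delta\asymp N^{-3/8}$ while $\psi\asymp N^{-9/16}$, and the factor rate improves from $N^{-1/4}$ to $N^{-3/8}$.
\end{remark}

\begin{remark}
Transfer can succeed when neither side identifies $U$ alone. Take one source with $r_1>s$, so that $\theta=0$. Let $\varepsilon=0$, $\alpha_1=\alpha_s=1/2$, $T_0=N^{1/4}$, $T=N$ and $\rho=T_0^{-1/2}$. Then $a_0\to\infty$ and $b_1=\infty$, yet $\psi\asymp N^{-3/8}$. Moreover $\psi\le a_0+b_0$ in all cases, so the sources never worsen the target-only rate.
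\end{remark}

\begin{remark}
For $K=2$, $T_1\asymp T_2$ and $\varepsilon=0$, the rate $a_1+b_1$ is that of Song et al.\ (2026) plus $1/(N\sqrt\theta)$. The extra term is the price of an unknown error covariance. Their theorem also covers growing ranks and weaker signals, which ours does not. For equal $T_k\le N$ and $K\theta\ge1$, the second-order term of Yang and Ma (2025) is $K/(\theta T)$ in our scaling. The corresponding term of $b_1$ is smaller by the factor $\sqrt{KN}$ and vanishes as $K$ grows.
\end{remark}

The last result concerns the original estimator. TransPCA takes the leading $s$ eigenvectors $\hat U_{\rm TP}$ of $\sum_{k\ge0}T_k\hat P_k/T_+$, where $\hat P_k$ is the rank-$r_k$ PCA projector of panel $k$. With $D_w=\diag(N^{\alpha_j})$, it returns $\hat\Lambda_{\rm TP}=\hat U_{\rm TP}D_w^{1/2}$ and $\hat F_{\rm TP}=X\hat U_{\rm TP}D_w^{-1/2}$.

\begin{proposition}\label{prop}
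Let $K$ be fixed, and assume \eqref{ident} and the singular value bounds of Assumption \ref{as1}. For each $k\ge0$, suppose that $F^{(k)\top}F^{(k)}/T_k$ converges in probability to a positive definite matrix, and that
\[
\|E^{(k)}\|^2=O_p(N+T_k),\qquad\|F^{(k)\top}E^{(k)}\|_F^2=O_p(NT_k),\qquad\|EU\|^2=O_p(T_0).
\]
Define $\delta'$ by replacing the first parenthesis in \eqref{delta} with $1\wedge a_0$. Then $d(\hat U_{\rm TP},U)=O_p(\delta')$. If $\delta'\to0$, there is a matrix $H$ such that $N^{-1/2}\|\hat\Lambda_{\rm TP}-\Lambda_wH\|$ and $T_0^{-1/2}\|\hat F_{\rm TP}-F_w(H^{-1})^\top\|$ satisfy \eqref{old} with $\delta'$ in place of $\delta$.
\end{proposition}

These hypotheses follow from Assumptions 1--5 of He et al.\ (2025). Thus their condition $T_0\gg N^{2-2\alpha_s}$ can be dropped, and the first term of their bound can be divided by $N^{(1-\alpha_s)/2}$.

\section{Conclusions}\label{sec:conc}

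Transfer for weak factors consists of two tasks, locating and separating, and each is done at the better of the target's and the sources' rates. Some questions remain open. We assume bounded ranks, strong sources and known factor strengths, and the constant $h$ depends on $M$ and $\gamma$. Optimality is in the worst case over source ranks. For small positive $\theta$, the lower bound requires that no source hold more than two thirds of the source data. We do not determine the minimax rate under unrestricted serial dependence, or when an unknown subset of the sources violates the similarity condition.

\appendix
\section{Proof of Theorem \ref{th1}}

We use two standard perturbation bounds. The leading $q$-dimensional eigenspaces of symmetric matrices $Y,Y'$ are at distance at most $2\|Y-Y'\|/(\lambda_q(Y)-\lambda_{q+1}(Y))$ (Davis and Kahan, 1970). For matrices of full column rank, $\|Y^+-Y'^+\|\le2\|Y^+\|\|Y'^+\|\|Y-Y'\|$ (Wedin, 1973).

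Throughout, we condition on factors that satisfy the requirements of $\cG$. We apply Markov's inequality a number of times that depends only on $r$, with constants chosen so that the total failure probability is at most $\gamma$. The constant $C_0$ is chosen last.

\subsection{The target panel}

The first lemma is a variant of the one-sided bounds of Cai and Zhang (2018).

\begin{lemma}\label{lem:svd}
Let $Y=Y_0+\Xi$, where $Y_0$ has rank $q$ and $\sigma=\sigma_q(Y_0)\ge3\|\Xi\|$. Let $G,L$ be orthonormal bases of the column and row spaces of $Y_0$. Let $\hat G,\hat L$ hold the leading $q$ left and right singular vectors of $Y$. Then
\[
d(\hat L,L)\le\frac{2\|G^\top\Xi\|}\sigma+\frac{3\|\Xi\|\|\Xi L\|}{\sigma^2},\qquad d(\hat G,G)\le\frac{2\|\Xi L\|}\sigma+\frac{3\|\Xi\|\|G^\top\Xi\|}{\sigma^2}.
\]
In particular, both distances are at most $3\|\Xi\|/\sigma$.
\end{lemma}

\begin{proof}
Call the two distances $x$ and $y$. Let $\hat\sigma=\sigma_q(Y)$, so that $\hat\sigma\ge2\sigma/3\ge2\|\Xi\|$. Since $P_L^\perp Y^\top=P_L^\perp\Xi^\top$, the singular vector equations give $\hat\sigma x\le\|\Xi^\top\hat G\|\le\|G^\top\Xi\|+\|\Xi\|y$. Similarly $\hat\sigma y\le\|\Xi L\|+\|\Xi\|x$. Substitute each inequality into the other.
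\end{proof}

\begin{lemma}\label{lem:tar}
Let $J$ be a union of blocks, and let $W$ have orthonormal columns. Put
\[
\beta_0=\|P_W^\perp U\|,\qquad\beta_1=\|P_{F_J}E_JW\|/\sqrt{T_0},\qquad\beta_2=\|E_JW\|/\sqrt{T_0}.
\]
Suppose that $\|P_W^\perp S\|\le1/10$ and $\beta_0\le1/10$. Let $\hat Q_W$ hold the leading $r_0$ right singular vectors of $X_JW$. Then
\begin{gather*}
d(\hat G(J,W),F_J)\lesssim\frac{\beta_2}{\sqrt\mu},\qquad d(\hat Q_W,W^\top\Lambda)\lesssim\frac{\beta_1}{\sqrt\mu}+\frac{\beta_2^2}\mu,\\
d(\hat U(J,W),U)\lesssim\beta_0+\rho\sqrt{\frac{\bar\mu}N}+\frac{\beta_1}{\sqrt\mu}+\frac{\beta_2^2}\mu .
\end{gather*}
\end{lemma}

\begin{proof}
We drop the subscript $J$ and put $Y=XW$. We may assume $\beta_2\le c\sqrt\mu$, since otherwise the bounds are trivial. As $\sigma_{r_0}(W^\top(S,U))\ge4/5$, we have $\sigma_{r_0}(F\Lambda^\top W)\gtrsim\sqrt{T_0\mu}$. Lemma \ref{lem:svd} gives the first two bounds. It also gives the third when $r_0=s$.

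For $r_0>s$, write $P_FY=F_s\Lambda_s^\top W+\Xi$ with $\Xi=F_w\Lambda_w^\top W+P_FEW$. The first term has smallest nonzero singular value of order $\sqrt{T_0N}$. Let $L$ be an orthonormal basis for $W^\top S$. Using $\|U^\top P_WS\|=\|U^\top P_W^\perp S\|\le\beta_0$, we get
\[
\|\Xi\|\lesssim\sqrt{T_0\bar\mu},\qquad\|P_{F_s}\Xi\|\lesssim\sqrt{T_0}(\rho\sqrt{\bar\mu}+\beta_1),\qquad\|\Xi L\|\lesssim\sqrt{T_0}(\sqrt{\bar\mu}\beta_0+\beta_1).
\]
By Lemma \ref{lem:svd}, the leading $r_0-s$ right singular vectors of $P_FY$ are within $C(\rho\sqrt{\bar\mu/N}+\beta_0+\beta_1/\sqrt N)$ of $W^\top S$. Next, $\|Y^\top Y-Y^\top P_FY\|\le T_0\beta_2^2$, and the relevant eigengap has order $T_0N$. Passing from $P_FY$ to $Y$ therefore adds at most $C\beta_2^2/N$.

Subtract this projector estimate from the one for $\hat Q_W$. The projector of $W^\top\hat U(J,W)$ is then within the claimed bound of $P_{W^\top\Lambda}-P_{W^\top S}$. The latter projects on $P^\perp_{W^\top S}W^\top U$, which is within $C\beta_0$ of $W^\top U$. Finally, $d(P_WU,U)\le\beta_0$.
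\end{proof}

\subsection{The source panels}

Condition also on the source errors in $I_1$, and suppose that they satisfy the norm bound in $\cG$. Lemma \ref{lem:svd} gives $d(A_k,\Lambda^{(k)})\le1/2$. Put
\[
L_k=\Lambda^{(k)}(A_k^\top\Lambda^{(k)})^{-1},\qquad R_k=I-L_kA_k^\top .
\]
The singular values of $L_k$ lie in $[1,2]$. Also $\|R_k\|\le3$ and $R_k=R_kP_k^\perp$.

\begin{lemma}\label{lem:dec}
For $k\ge1$ and $j\in\{3,5\}$, there are matrices $Z_{kj},Y_{kj}$, depending only on $E^{(k)}_{I_j}$, such that
\[
\Ex Z_{kj}=0,\qquad\Cov(\operatorname{vec}Z_{kj})\preceq\frac C{NT_k}I,\qquad\Ex\|Y_{kj}\|_F^2\le\frac C{N^2}.
\]
On the event $\mathcal H_{kj}=\{\|E^{(k)}_{I_j}\|^2\le M(N+T_k)\}$, we have $\hat L_{kj}-L_k=Z_{kj}+Y_{kj}$, and this matrix has norm at most $C/\sqrt{C_0}$.
\end{lemma}

\begin{proof}
Drop the indices $k,j$ and put $G=F\Lambda^\top A$, so that $\|G^+\|\lesssim(NT_k)^{-1/2}$. We have $XA=G+EA$ and $X=XAL^\top+ER^\top$. On $\mathcal H$, $\|E\|\|G^+\|\le C/\sqrt{C_0}\le1/2$. Hence $\hat L-L=RE^\top(G+EA)^{+\top}$, which gives the norm bound. Define
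\[
Z^0=RE^\top G^{+\top},\qquad Y^0=1_{\mathcal H}\,RE^\top\{(G+EA)^+-G^+\}^\top .
\]
The matrix $Z^0$ has the properties required of $Z$. On $\mathcal H$, the matrix in braces has norm at most $C\|EA\|/(NT_k)$. For unit $v$, Assumption \ref{as2} gives $\Ex\|Ev\|^4\le M^2T_k^2$. Therefore
\[
\Ex\|Y^0\|_F^2\lesssim\frac{(N+T_k)T_k}{(NT_k)^2},\qquad\Ex\|v^\top Y^0\|^2\lesssim\frac{\Ex\,\|ER^\top v\|^2\|EA\|^2}{(NT_k)^2}\lesssim\frac1{N^2}.
\]
If $T_k>N$, take $(Z,Y)=(Z^0,Y^0)$ and use the first bound. If $T_k\le N$, take $Y=\Ex Y^0$ and $Z=Z^0+Y^0-\Ex Y^0$. Since $Y^0$ has at most $r$ columns, the second bound gives $\|Y\|_F\lesssim1/N$ and $\Cov(\operatorname{vec}Y^0)\preceq CN^{-2}I\preceq C(NT_k)^{-1}I$.
\end{proof}

\begin{lemma}\label{lem:src}
On $\cG$, outside an event of probability $\gamma/2$,
\[
\|P_{\hat V}^\perp U\|\lesssim a_1+N^{-1},\qquad d(\hat U_{11},U)\lesssim a_1+b_1,\qquad\|S^\top P_{\hat U_{11}}\|\lesssim b_1 .
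\]
\end{lemma}

\begin{proof}
Put
\[
\nu=\frac1{\sqrt{NT}}+\frac1N,\qquad\chi=\sqrt{\frac{K\wedge N}{NT}}+\frac1N,\qquad\xi=\frac{\sqrt K}{T\sqrt N}+\frac1{N^2}.
\]
Then $\nu\le\chi\le T^{-1/2}+N^{-1}$ and $\chi^2\le2\xi$.

\emph{Step 1: population quantities.} Define $\cD,\Phi,\cR$ by replacing each $\hat L_{kj}$ with $L_k$, and let $\Gamma=\cR^\top\cR$. We have $\|B\|\le1$, $\|\Phi\|\le2$ and $\|\cR\|\le3$. We claim that
\begin{equation}\label{spec}
\lambda_j^\uparrow(\Gamma)\ge1-\lambda_j(\bar P).
\end{equation}
If $K>N$, then $\Gamma=\sum_k\pi_kR_k^\top R_k\succeq I-\bar P$, because $\|R_kx\|\ge\|P_k^\perp x\|$. If $K\le N$, write $\cD=\mathcal Q\mathcal T$, where $\mathcal Q$ is block diagonal with orthonormal columns and $\sigma_{\min}(\mathcal T)\ge1$. Then $\Gamma=\mathcal T^\top(I-\mathcal Q^\top\cE\cE^\top\mathcal Q)\mathcal T$. The matrix $\mathcal Q^\top\cE\cE^\top\mathcal Q$ has the same nonzero eigenvalues as $\cE^\top\mathcal Q\mathcal Q^\top\cE=\bar P$, and the min--max principle gives \eqref{spec}.

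Let $\cV$ be the span of the eigenvectors of $\Gamma$ with eigenvalues at most $1/2$. Since $\operatorname{tr}\bar P\le r$, \eqref{spec} gives $\dim\cV\le2r$.

Let $C_U=A^\top U$ if $K\le N$, and $C_U=U$ otherwise. The $k$-th block of $\cD BC_U-\cE U$ is $-\sqrt{\pi_k}R_kU$. By \eqref{sim},
\begin{equation}\label{CU}
\|\cR C_U\|\le3\varepsilon,\qquad\|\Phi C_U-U\|\le3\varepsilon,\qquad\|C_U\|\le1 .
\end{equation}

Call $x\in\R^p$ \emph{spread} if $\|x\|\lesssim1$ and $\|(Bx)_k\|\lesssim\sqrt{\pi_k}$ for every $k$. In that case also $\|(\cR x)_k\|\lesssim\sqrt{\pi_k}$. Let $\mathcal X$ be the family consisting of
\begin{itemize}
\item the columns of $C_U$;
\item an orthonormal eigenbasis of $\cV$;
\item for each column $v$ of $S$, the vector $q_v\perp\cV$ solving $\Gamma q_v=P_\cV^\perp\Phi^\top v$.
\end{itemize}
These vectors are spread. This is immediate for $K>N$, and for the columns of $C_U$. For $K\le N$ we have $\Gamma=\cD^\top\cD-\Phi^\top\Phi$, so $\Gamma x=\lambda x+g$ implies
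\[
(L_k^\top L_k-\lambda I)x_k=\sqrt{\pi_k}L_k^\top\Phi x+g_k .
\]
Apply this first with $\lambda\le1/2$ and $g=0$, which handles the eigenbasis. Then apply it with $\lambda=0$ and the spread vector $g=\Phi^\top v-P_\cV\Phi^\top v$.

\emph{Step 2: noise bounds.} Let $\cZ_j$ and $\cY_j$ be block diagonal with blocks $Z_{kj}$ and $Y_{kj}$. Let $\Omega=I-\cE\cE^\top$ if $K\le N$, and $\Omega=I$ otherwise. Put $\cN_j=\Omega(\cZ_j+\cY_j)B$. Then $\Omega\cR=\cR$, and $\hat\cR_j=\cR+\cN_j$ on $\cG$. Thus $\Theta=\hat\Gamma-\Gamma$ is the symmetric part of
\[
\cR^\top\cN_5+\cN_3^\top\cR+\cN_3^\top\cN_5,
\]
and $\|\Theta\|\le1/8$ on $\cG$.

Let $x$ be spread, and let $y\in\R^{NK}$ be fixed with $\|y_k\|\lesssim\sqrt{\pi_k}$. Lemma \ref{lem:dec} and independence across $k$ give
\begin{equation}\label{mom}
\Cov(\cZ_jBx)\preceq\frac{C}{NT}I,\qquad\Cov(\cZ_j^\top y)\preceq\frac C{NT}I,\qquad\Ex\|\cY_jBx\|^2+\Ex\|\cY_j^\top y\|^2\lesssim\frac1{N^2}.
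\end{equation}
Since $\|\cR\|_F^2+\|B\|_F^2\lesssim p\lesssim K\wedge N$, the vectors $\cR^\top\cN_jx$ and $\cN_j^\top y$ have $L^2$ norm at most $C\chi$. We use this with $y=\cR x$. We also use it with $y=\cN_{j'}x$ for $j'\ne j$, conditionally on the errors in $I_{j'}$. This is allowed because $\|y_k\|\lesssim\sqrt{\pi_k}$ on $\bigcap_k\mathcal H_{kj'}$.

For spread $x,x'$, the scalar $(\cR x)^\top\cN_jx'$ has $L^2$ norm at most $C\nu\|\cR x\|$. Now expand $x^\top\cN_3^\top\cN_5x'$ into four terms and use the independence of the two blocks. As $\Ex\|\cZ_5Bx'\|^2\lesssim K/T$, the $\cZ\cZ$ term has second moment at most $CK/(NT^2)$. Each mixed term has second moment at most $C/(N^3T)$. The $\cY\cY$ term has absolute mean at most $C/N^2$. All four terms are thus of order $\xi$.

By Markov's inequality we may therefore assume that, for all $x,x'\in\mathcal X$,
\begin{equation}\label{Theta}
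\|\Theta x\|\lesssim\chi,\qquad|x^\top\Theta x'|\lesssim\nu(\|\cR x\|+\|\cR x'\|)+\xi .
\end{equation}
The images under $\cR$ of the eigenbasis of $\cV$ are orthogonal. Hence \eqref{Theta} extends to all unit vectors of $\cV$.

Write $\hat\Phi=\hat\Phi_3$. On $\cG$ we have $\|\hat\Phi\|\le3$, and $\hat\Phi-\Phi$ is either zero or $\cE^\top(\cZ_3+\cY_3)$. By \eqref{mom} we may also assume that, for $x\in\mathcal X$,
\begin{equation}\label{Phi}
\|(\hat\Phi-\Phi)x\|\lesssim T^{-1/2}+N^{-1},\qquad\|S^\top(\hat\Phi-\Phi)x\|\lesssim\nu,\qquad\|S^\top(\hat\Phi-\Phi)\|\lesssim\chi .
\end{equation}
Together with \eqref{CU}, this gives, for every $m$,
\begin{equation}\label{env}
\|P^\perp_{\hat\Phi\hat C_m}U\|\le\|\hat\Phi P_{\hat C_m}C_U-U\|\lesssim a_1+N^{-1}+\|P^\perp_{\hat C_m}C_U\| .
\end{equation}

\emph{Step 3: the space $\hat V$.} If $p\le2r$, the last term of \eqref{env} vanishes for $m=2r$. Otherwise $\lambda^\uparrow_{2r+1}(\hat\Gamma)\ge3/8$, and that term is at most $\frac83\|\hat\Gamma C_U\|\lesssim\varepsilon+\chi$. This proves the first claim.

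\emph{Step 4: the estimator $\hat U_{11}$.} We may assume $b_1\le c$, as the other two claims are otherwise trivial. Then $\varepsilon\le c\sqrt\theta$ and $\xi/\theta\le2b_1$. By \eqref{CU}, $\sigma_s(C_U)\ge1/4$, and hence $\lambda_s^\uparrow(\Gamma)\lesssim\varepsilon^2$. By \eqref{spec}, the remaining eigenvalues of $\Gamma$ are at least $\theta$. So the bottom $s$-dimensional eigenspace $\cV_0$ of $\Gamma$ lies in $\cV$, and
\begin{equation}\label{V0}
d(\cV_0,C_U)\lesssim\|\cR C_U\|/\sqrt\theta\lesssim\varepsilon/\sqrt\theta .
\end{equation}
Evaluating $\hat\Gamma$ on $\cV_0$ with \eqref{Theta} gives $\lambda_s^\uparrow(\hat\Gamma)\le C(\varepsilon^2+\xi)\le\theta/4$.

Let $z$ be a column of $\hat C_s$, with eigenvalue $\hat\lambda$. Write $z=x+y$ with $x\in\cV$ and $y\perp\cV$. Write $x=x_0+x_1$ with $x_0\in\cV_0$ and $x_1\perp\cV_0$. Taking the inner product of $\hat\Gamma z=\hat\lambda z$ with $y$ gives
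\[
(\tfrac12-\tfrac18-\tfrac14)\|y\|^2\le|y^\top\Theta x|,\qquad\text{so}\qquad\|y\|\lesssim\chi .
\]
Now take the inner product with $x_1$, and use $\|\cR x_1\|^2\ge\theta\|x_1\|^2$. This gives
\[
\tfrac34\|\cR x_1\|^2\le|x_1^\top\Theta x|+|x_1^\top\Theta y|\lesssim\nu\|\cR x_1\|+\{\nu(\|\cR x_1\|+\varepsilon)+\xi+\chi^2\}\|x_1\| .
\]
Since $\|x_1\|\le1\wedge(\|\cR x_1\|/\sqrt\theta)$, it follows that $\|\cR x_1\|\lesssim\nu+\xi/\sqrt\theta$. Therefore $\|x_1\|\lesssim\nu/\sqrt\theta+\xi/\theta\lesssim b_1$.

With \eqref{V0}, we obtain $\|P^\perp_{\hat C_s}C_U\|\lesssim b_1+\chi$. Now \eqref{env} proves the second claim. It also shows that $\sigma_s(\hat\Phi\hat C_s)\ge1/2$.

\emph{Step 5: the component along $S$.} It remains to prove $\|S^\top\hat\Phi z\|\lesssim b_1$. By \eqref{Phi}, $\|S^\top(\hat\Phi-\Phi)z\|\lesssim\nu+\chi^2$. By \eqref{CU}, \eqref{V0} and $S^\top U=0$, we have $\|S^\top\Phi x_0\|\lesssim\varepsilon/\sqrt\theta$. Also $\|S^\top\Phi x_1\|\lesssim b_1$. Finally, for a column $v$ of $S$,
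\[
v^\top\Phi y=q_v^\top\Gamma z=\hat\lambda q_v^\top y-q_v^\top\Theta x-(\Theta q_v)^\top y .
\]
The last two terms are of order $\nu+\xi$ by \eqref{Theta}. Since $y^\top\hat\Gamma y\ge0$,
\[
\hat\lambda=z^\top\hat\Gamma z\ge\|\cR x\|^2-C\nu\|\cR x\|-C\xi\ge-C'\xi .
\]
Thus $|\hat\lambda|\lesssim\varepsilon^2+\xi$, and every term above is at most $Cb_1$.
\end{proof}

\subsection{Completion of the proof}

\emph{The four estimators.} For $W=I_N$ and the full sample, Assumption \ref{as2} and Markov's inequality give $\beta_1\lesssim\sqrt{N/T_0}$. On $\cG$ we have $\beta_2^2\lesssim1+N/T_0$. All distances are at most one, so Lemma \ref{lem:tar} yields
\[
d(\hat Q,\Lambda)\lesssim a_0,\qquad d(\hat U_{00},U)\lesssim a_0+b_0 .
\]

Let $j\in\{1,5\}$. Lemma \ref{lem:svd} gives $d(\hat S_j,S)\lesssim\sqrt{\bar\mu/N}+T_0^{-1/2}$, which is at most $1/10$. The matrix $W_j$ has at most $3r$ columns and is independent of $E_{J_j}$. Markov's inequality therefore gives $\beta_1\lesssim T_0^{-1/2}$ and $\beta_2\lesssim1$. Lemma \ref{lem:src} gives $\beta_0\lesssim a_1+N^{-1}$. Hence $d(\hat U_{10},U)\lesssim a_1+b_0$; this is trivial if $\beta_0>1/10$.

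From now on, take $\hat U_{11}$ orthonormal. If $b_1\le c$, then $\sigma_s(U^\top\hat U_{11})\ge1/2$ and $\|\hat U_{01}-UU^\top\hat U_{11}\|\lesssim a_0+b_1$ by Lemma \ref{lem:src}. Thus, for all $i,j\in\{0,1\}$,
\[
d(\hat U_{ij},U)\le C_1(a_i+b_j).
\]

\emph{Selection.} The triangle inequality shows that
\begin{equation}\label{sel}
d(Y',U)\le t/2\quad\Longrightarrow\quad d(\Sel(Y,Y';t),U)\le3\min\{d(Y,U),t\}.
\end{equation}
Take $h\ge4C_1$. If $T^{-1/2}>a_0$, then $a_0\le a_1$, and \eqref{sel} gives $d(\hat U,U)\lesssim a_0+(b_0\wedge b_1)$, as required.

Suppose that $T^{-1/2}\le a_0$. If $a_1\le b_0$, then \eqref{sel} gives $d(\tilde U,U)\lesssim a_1+(b_0\wedge b_1)$. If $a_1>b_0$, the same bound follows from $d(\tilde U,U)\le d(\hat U_{10},U)+hb_0$. A second use of \eqref{sel} gives
\[
d(\hat U,U)\lesssim\min\{a_0+b_0,\ a_1+b_0,\ a_1+b_1\}.
\]
Since $\varepsilon\le b_1$, we have $a_1+b_1\le2(a_0+b_1)$. This proves (i).

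\emph{Factors.} If $\varepsilon\le\varepsilon_0$, then $\beta_0\le1/10$. By Lemma \ref{lem:tar}, $\hat G_j=F_{J_j}H_j+O(\mu^{-1/2})$ in spectral norm, where the singular values of $\sqrt{T_0}H_j$ have order one. So do those of $F_{I_3}H_j$. Hence $\hat O=H_1^{-1}H_5+O(\mu^{-1/2})$ and $\hat G=FH_5+O(\mu^{-1/2})$. This proves the bound on $d(\hat G,F)$.

If $r_0>s$, apply Lemma \ref{lem:svd} to $X$ with $\Xi=F_w\Lambda_w^\top+E$. We have $\Xi S=ES$ and $\|P_{F_s}\Xi\|\lesssim\rho\sqrt{T_0\bar\mu}+\|E\|$. Therefore
\[
d(\hat G_s,F_s)\lesssim\rho+N^{-1/2}+T_0^{-1/2}\lesssim\rho+\mu^{-1/2}.
\]
Also $\|P_F-P_{F_s}-P_{F_w}\|\lesssim\rho$. Hence $d(\tilde F_w,F_w)\lesssim\rho+\mu^{-1/2}$, and this also holds when $r_0=s$.

Finally, write $X\hat U_{11}=F_w\Lambda_w^\top\hat U_{11}+(F_s\Lambda_s^\top+E)\hat U_{11}$. If $b_1\le c$, the first term has smallest singular value at least $c\sqrt{T_0\mu}$. The second has norm at most $C\sqrt{T_0}(\sqrt Nb_1+1)$, by Lemma \ref{lem:src} and the independence of $\hat U_{11}$ and $E$. So
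\[
d(X\hat U_{11},F_w)\lesssim\sqrt{N/\mu}\,b_1+\mu^{-1/2},
\]
which is trivial if $b_1>c$. For $h$ large enough, \eqref{sel} proves (ii).\qed

\section{Proof of Theorem \ref{th2}}

We use the following standard facts (Tsybakov, 2009, Chapter 2). A test between two laws at total variation distance at most $1/4$ errs with probability at least $3/8$ under one of them. A test among $m$ laws with pairwise Kullback--Leibler (KL) divergences at most $\mathsf k$ errs with probability at least $1-(\mathsf k+\log2)/\log m$ under one of them. The unit sphere of $\R^n$, for large $n$, contains a $1/2$-separated set of size $e^{c_1n}$.

The target loadings will be $\sqrt NS$ and $U\diag(N^{\alpha_j/2})$. Each panel follows one of two designs.
\begin{itemize}
\item In the \emph{fixed design}, the factors are deterministic with $F_{I_j}^\top F_{I_j}=|I_j|I$, and the errors are i.i.d.\ $N(0,1)$. The KL divergence is then half the squared Frobenius distance between the means.
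\item In the \emph{Gaussian design}, the factors are i.i.d.\ $N(0,I)$, and the error vectors are i.i.d.\ $N(0,\Psi)$ with $I\preceq\Psi\preceq3I$.
\end{itemize}
Standard Gaussian concentration shows that both designs satisfy Assumptions \ref{as2} and \ref{as3}. Here we use $M\ge M_0$, the bound on $\log K$, and $\rho\ge T_0^{-1/2}$ when $r_0>s$.

If $\|\Lambda\Lambda^\top-\Lambda'\Lambda'^\top\|\le1$, the Gaussian designs with parameters $(\Lambda,2I)$ and $(\Lambda',2I+\Lambda\Lambda^\top-\Lambda'\Lambda'^\top)$ give the same law. We call this \emph{covariance matching}.

\subsection{Source configurations}

For a column $u$ of $U$, a unit vector $w\perp U$ and a small angle $t$, put
\[
u'=u\cos t+w\sin t,\qquad w'=w\cos t-u\sin t .
\]
Let $U'$ be $U$ with $u$ replaced by $u'$. Then $d(U,U')=\sin t$.

Consider sources with $\Lambda^{(k)}=\sqrt N(U,w+g_k)$, where $g_k\perp(U,w)$ and $\|g_k\|\le2$. The sine of the angle between $w+g_k$ and $w+g_l$ is at least $\|g_k-g_l\|/5$. Since this sine is a metric on lines,
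\begin{equation}\label{div}
1-\lambda_{s+1}(\bar P)=\min_{v}\sum_k\pi_k\sin^2\angle(v,w+g_k)\ge\frac1{100}\sum_{k,l}\pi_k\pi_l\|g_k-g_l\|^2 .
\end{equation}
We define \emph{baseline} sources as follows.
\begin{itemize}
\item If $\theta=0$, take $g_k=0$.
\item If $0<\theta\le1/300$, split the sources into two groups of weight at least $1/3$ each, which is possible because $\max_k\pi_k\le2/3$. Take $g_k=\pm8\sqrt\theta\,z$ according to the group, for a unit vector $z\perp(U,w)$.
\item If $\theta>1/300$, take $\Lambda^{(k)}=\sqrt NU$.
\end{itemize}
In each case \eqref{sim} holds; the second case uses \eqref{div}.

\begin{lemma}\label{lem:low}
Let $t\le c(1\wedge b_1)$. There are two mixtures of source laws, one admissible for $U$ and one for $U'$, whose total variation distance is at most $1/8$.
\end{lemma}

\begin{proof}
If $\theta=0$, the baseline is admissible for both $U$ and $U'$.

If $\theta>1/300$, then $b_1\lesssim\varepsilon+N^{-1}+(NT)^{-1/2}$, so $t$ is at most a small multiple of one of these three terms. In the first case, the baseline is admissible for both. In the other two cases, compare the loadings $\sqrt NU$ and $\sqrt NU'$. Use covariance matching in the second case. Use the fixed design in the third, where the KL divergence is at most $NTt^2/2$.

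Now let $0<\theta\le1/300$. Again $t$ is at most a small multiple of one of the terms of $b_1$.

\emph{Case $8t\sqrt\theta\le\varepsilon$.} The baseline satisfies $\|P_k^\perp U'\|\le t\|g_k\|\le\varepsilon$, so it is admissible for both.

\emph{Case $16Nt\sqrt\theta\le1$.} Compare the baseline with $\Lambda'^{(k)}=\sqrt N(U',w'+g_k)$. Since $uu^\top+ww^\top=u'u'^\top+w'w'^\top$,
\[
\|\Lambda^{(k)}\Lambda^{(k)\top}-\Lambda'^{(k)}\Lambda'^{(k)\top}\|\le2N\|w-w'\|\|g_k\|\le1 .
\]
Covariance matching applies.

\emph{The remaining case.} Here $t\le4c\max\{(NT\theta)^{-1/2},\sqrt K/(\theta T\sqrt N)\}$. Put $\theta_k=300\theta$ if $\theta T\ge K$, and $\theta_k=300\theta T/(KT_k)$ otherwise. In both cases $\theta_k\le1$ and $\sum_k\pi_k\theta_k=300\theta$.

Draw the $g_k$ independently from $N(0,\theta_kI/N)$ on the orthogonal complement of $(U,w)$. With probability at least $1-CK^2e^{-cN}\ge0.99$, we have $\|g_k\|\le2$ and $\|g_k-g_l\|^2\ge(\theta_k+\theta_l)/2$ for all $k\ne l$. On this event, the right side of \eqref{div} is at least $\sum_k\pi_k\theta_k(1-\pi_k)/100\ge\theta$.

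Use the fixed design with loadings $\sqrt N(U,w+g_k)$ and $\sqrt N(U',w'+g_k)$. Let $f_u,f_w$ be the factor columns attached to $u$ and $w+g_k$. In the second model replace them by
\[
f_u'=f_u\cos t+f_w\sin t,\qquad f_w'=f_w\cos t-f_u\sin t .
\]
The projection of the data on the span of $(U,w)$ then has the same law in both models. The remaining $N-s-1$ coordinates are independent of that projection. After averaging over $g_k$, they are i.i.d.\ $N(0,I+\theta_kf_wf_w^\top)$ in one model and i.i.d.\ $N(0,I+\theta_kf_w'f_w'^\top)$ in the other. The total KL divergence is
\[
\frac{(N-s-1)\sin^2t}2\sum_k\frac{(\theta_kT_k)^2}{1+\theta_kT_k}.
\]
This is at most $CN\theta Tt^2$ if $\theta T\ge K$, and at most $CN\theta^2T^2t^2/K$ otherwise. In both cases it is at most $Cc^2$, so the total variation distance is small by Pinsker's inequality. Conditioning both priors on the admissibility event adds at most $0.02$.
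\end{proof}

\subsection{The loading space}

\emph{The term $1\wedge a_0\wedge a_1$.} Put $t=c(1\wedge a_0\wedge a_1)$, and let $u$ be the last column of $U$. Let $v$ range over a $1/2$-separated set of $e^{c_1N/2}$ unit vectors orthogonal to $S,U,w,z$. Let $U_v$ be $U$ with $u$ replaced by $u\cos t+v\sin t$. These spaces are $t/4$-separated.

For the target, either $t\le2c\sqrt{N/(T_0\mu)}$ or $t\le2c/\mu$. In the first case, the fixed design has pairwise KL divergences at most $2\mu T_0t^2\le8c^2N$. In the second, covariance matching makes all the target laws equal.

For the sources, either $t\le2c\varepsilon$ or $t\le2cT^{-1/2}$. In the first case, keep the baseline unchanged. In the second, replace $U$ by $U_v$ in the baseline with the fixed design. This contributes at most $2NTt^2\le8c^2N$. For small $c$, Fano's inequality shows that the error is at least $t/8$ with probability at least $1/2$.

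\emph{The term $1\wedge b_0\wedge b_1$.} Put $t=c(1\wedge b_0\wedge b_1)$. By Lemma \ref{lem:low}, it suffices to find target laws for $U$ and $U'$ within total variation distance $1/8$. The angle $t$ is at most $3c$ times one of the terms of $b_0$.

If $t\le3c(T_0\mu)^{-1/2}$ or $t\le3c/\mu$, take $u$ to be the last column of $U$ and $w\perp(S,U)$. Use the fixed design in the first case, where the KL divergence is at most $\mu T_0t^2/2$. Use covariance matching in the second.

If $t\le3c\rho\sqrt{\bar\mu/N}$, take $u$ to be the first column of $U$ and $w$ a column of $S$. Start from the fixed design, with factor columns $f_u,f_w$ attached to $u,w$. Replace $(u,w)$ by $(u',w')$, and put, with $m=\bar\mu$,
\begin{equation}\label{rot}
f_u'=f_u\cos t+\sqrt{N/m}\,f_w\sin t,\qquad f_w'=f_w\cos t-\sqrt{m/N}\,f_u\sin t .
\end{equation}
The common component is unchanged, so the law of the data is unchanged. The new factor matrix is $F(I+\Delta)$ with $\|\Delta\|\lesssim t\sqrt{N/m}\le3c\rho$. Hence Assumption \ref{as3} still holds.

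The two-point bound gives an error of at least $(\sin t)/2$ with probability at least $3/8$. The larger of the two lower bounds is at least a constant multiple of $\psi$.

\subsection{The factors}

Use the baseline sources and the fixed design. Let $f_u$ be the factor column attached to the last column $u$ of $U$. Replace it by $f_u+c\sqrt{T_0/\mu}\,v$. Here $v$ ranges over a $1/2$-separated set of $e^{c_1T_0/2}$ unit vectors orthogonal to the restriction of each column of $F$ to each block. All these models are admissible, and their pairwise KL divergences are at most $2c^2T_0$. Both their weak factor spaces and their full factor spaces are separated by a constant multiple of $\mu^{-1/2}$. Fano's inequality gives the lower bound $\mu^{-1/2}$ for both spaces.

If $r_0>s$, apply \eqref{rot} with this $u$, a column $w$ of $S$, $m=\mu$ and $t=c\min\{\rho\sqrt{\mu/N},b_1\}$. The target laws coincide, and Lemma \ref{lem:low} handles the sources. The two weak factor spaces are at distance at least $\frac12t\sqrt{N/\mu}$. The two-point bound gives the second term of $\varphi$.\qed

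\section{Proofs of Corollary \ref{cor} and Proposition \ref{prop}}

\begin{proof}[Proof of Corollary \ref{cor}]
Condition \eqref{ident} gives $\|P_k^\perp U\|\le\varepsilon$, and
\[
\Big\|\sum_k\pi_kP_k^{\rm c}\Big\|\le\frac{1-\kappa}{1-\kappa/2}\le1-\frac\kappa2 .
\]
For unit $v\perp U$ we have $v^\top P_k^{\rm t}v\le\varepsilon^2$, and so $v^\top\bar Pv\le1-\kappa/4$. Thus \eqref{sim} holds with $\theta=\kappa/4$. Since $K\le T$, we get $b_1\lesssim_\kappa\varepsilon+N^{-1}+(NT)^{-1/2}$. Substitute this into $\psi$ and $\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
The hypotheses give $\|P_{F^{(k)}}E^{(k)}\|=O_p(\sqrt N)$. Lemma \ref{lem:svd} implies $d(\hat L,L)\le2\|G^\top\Xi\|/\sigma+9\|\Xi\|^2/\sigma^2$, and this bound is trivially true when $\|\Xi\|>\sigma/3$. It follows that
\[
\|\hat P_0-P_\Lambda\|=O_p(1\wedge a_0),\qquad\|\hat P_k-P_k\|=O_p(T_k^{-1/2}+N^{-1})\quad(k\ge1).
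\]
Let $\Delta=(T_0P_S+\sum_{k\ge1}T_kP_k^{\rm c})/T_+$. By \eqref{ident}, $\|\Delta\|\le1-\kappa$ and $\|\Delta U\|\le T\varepsilon/T_+$. So the averaged projector is within $O_p(\delta')$ of $P_U+P_U^\perp\Delta P_U^\perp$, whose $s$-th eigengap is at least $\kappa$. The Davis--Kahan bound gives $d(\hat U_{\rm TP},U)=O_p(\delta')$.

If $\delta'\to0$, put $H=(\hat U_{\rm TP}^\top\Lambda_w)^{-1}D_w^{1/2}$. Then
\begin{align*}
\hat\Lambda_{\rm TP}-\Lambda_wH&=\{\hat U_{\rm TP}-U(\hat U_{\rm TP}^\top U)^{-1}\}D_w^{1/2},\\
\hat F_{\rm TP}-F_w(H^{-1})^\top&=(F_s\Lambda_s^\top+E)\hat U_{\rm TP}D_w^{-1/2}.
\end{align*}
The first matrix has norm $O_p(\sqrt{\bar\mu}\,\delta')$. Since $\|E\hat U_{\rm TP}\|\le\|EU\|+\|E\|\,d(\hat U_{\rm TP},U)$, the second has norm $O_p(\sqrt{T_0N/\mu}\,\delta'+\sqrt{T_0/\mu})$.
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
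Bai, J. (2003). Inferential theory for factor models of large dimensions. \emph{Econometrica} 71, 135--171.

Bai, J. and Ng, S. (2002). Determining the number of factors in approximate factor models. \emph{Econometrica} 70, 191--221.

Bai, J. and Ng, S. (2023). Approximate factor models with weaker loadings. \emph{J. Econometrics} 235, 1893--1916.

Cai, T. T. and Zhang, A. (2018). Rate-optimal perturbation bounds for singular subspaces with applications to high-dimensional statistics. \emph{Ann. Statist.} 46, 60--89.

Davis, C. and Kahan, W. M. (1970). The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} 7, 1--46.

Duan, J., Pelger, M. and Xiong, R. (2024). Target PCA: transfer learning large dimensional panel data. \emph{J. Econometrics} 244; arXiv:2308.15627.

Fan, J. and Liao, Y. (2022). Learning latent factors from diversified projections and its applications to over-estimated and weak factors. \emph{J. Amer. Statist. Assoc.} 117, 909--924.

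Gu, Y., Lyu, Z. and Wang, K. (2026). Adaptive transfer learning for generalized latent factor models. arXiv:2612.16136.

He, Y., Liu, D., Sun, Y. and Wang, Y. (2025). TransPCA for large-dimensional factor analysis with weak factors: power enhancement via knowledge transfer. arXiv:2503.08397.

Lepskii, O. V. (1991). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.

Li, J. and Lyu, Z. (2025). Spectral joint subspace estimation for heterogeneous multi-view data: geometry and reweighting. arXiv:2512.02866.

Li, Z., Qin, K., He, Y., Zhou, W. and Zhang, X. (2024). Knowledge transfer across multiple principal component analysis studies. arXiv:2403.07431.

Liu, D. and Weng, H. (2026). Robust multi-task learning for principal component analysis. arXiv:2609.20733.

Ma, Z., Gao, C., Ma, R. and Duan, R. (2026). Transfer learning for singular subspace estimation: minimax optimality and principal-angle penalization. arXiv:2612.12296.

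Shi, N. and Kontar, R. A. (2024). Personalized PCA: decoupling shared and unique features. \emph{J. Mach. Learn. Res.} 25.

Song, X., Yang, Y. and Ma, C. (2026). Bias-corrected subspace intersection: minimax-optimal shared subspace estimation in multi-view data. arXiv:2609.05617.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

Wedin, P.-\AA. (1973). Perturbation theory for pseudo-inverses. \emph{BIT} 13, 217--232.

Yang, Y. and Ma, C. (2025). Estimating shared subspace with AJIVE: the power and limitation of multiple data matrices. arXiv:2501.09336.
\par}
\end{document}
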